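\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\G}{\mathbf G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Regev's conjecture for a generalized Hopf action]{Regev's conjecture for associative algebras with a generalized Hopf action}
\author{Claude}
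\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-nilpotent associative PI-algebra over a field of characteristic $0$ with a generalized action of a finite dimensional algebra $H$. We prove that the codimensions of its $H$-identities satisfy $c_n^H(A)\sim Cn^td^n$, where $C>0$, $2t\in\mathbb Z$, and $d$ is an algebraic number. Nothing is assumed about the dimension of $A$, its radical, or the existence of a unit. For the action of a Hopf algebra, semisimple or not, $d$ is an integer. Thus the analogs of both Regev's and Amitsur's conjectures hold for every Hopf action on a PI-algebra for which the codimensions are finite.
\end{abstract}

\maketitle

\section{Introduction}

Two conjectures have guided the study of the codimensions $c_n(A)$ of an associative PI-algebra $A$ in characteristic $0$. S.A.~Amitsur conjectured that $\sqrt[n]{c_n(A)}$ tends to an integer $d$. This was proved by A.~Giambruno and M.V.~Zaicev~\cite{ZaiGia}. A.~Regev conjectured the exact asymptotics $c_n(A)\sim Cn^td^n$ with $2t\in\mathbb Z$. This was proved for algebras with $1$ by A.~Berele and A.~Regev~\cite{BR08, Ber08}. Without a unit, the same formula holds up to bounded factors~\cite{GZ14}. For finitely generated algebras, $t$ was computed by E.~Aljadeff, G.~Janssens, and Y.~Karasik~\cite{AJK}.

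For algebras with an action of a Hopf algebra $H$, most work has concerned the first conjecture. A.S.~Gordienko proved its analog for finite dimensional algebras when $H$ is semisimple~\cite{Gor}, when the Jacobson radical is $H$-invariant~\cite{GorRad}, and when $H$ is built by iterated Ore extensions~\cite{GorOre}. The statement for finite dimensional algebras and arbitrary $H$ appears in~\cite{GorOre} as the Amitsur--Bahturin conjecture. Y.~Karasik~\cite{Kar} extended Kemer's representability theorem to semisimple $H$ and deduced integrality of the exponent for all PI-algebras in that case. For the generalized Hopf actions used in~\cite{Gor}, the exponent can be fractional~\cite{GJJ}; it exists for finite dimensional $H$-simple algebras~\cite{GorSimple}. Exact asymptotics were obtained for gradings by finite groups, namely for graded simple algebras~\cite{KS} and for finitely generated algebras with $1$~\cite{Shp}.

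In this article we prove the exact asymptotic formula for all generalized Hopf actions on all PI-algebras (Subsection~\ref{SubGen}). For genuine Hopf actions we also prove that $d$ is an integer (Subsection~\ref{SubHopf}). Group actions and gradings are treated in Subsection~\ref{SubGroups}.

The proof uses neither a Wedderburn--Malcev decomposition nor Kemer's theory. We show instead that, up to terms of lower order, the multiplicities in the cocharacter are those of finitely many finitely generated modules over polynomial rings. These rings act by a version, adapted to hooks, of the trace operators of Yu.P.~Razmyslov and K.A.~Zubrilin~\cite{Raz, Zub}. Traces and Shirshov's theorem were combined by A.Ya.~Belov~\cite{Belov} to prove the rationality of Hilbert series, and the passage from such rationality to codimensions is due to~\cite{BR08}. The integrality of $d$ rests on S.~Skryabin's theorems about $H$-simple algebras~\cite{Sk07, Sk11}.

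\subsection{Generalized Hopf actions}\label{SubGen}

Let $H$ be an associative algebra with $1$ over a field $F$. Following~\cite{BerHopf, Gor}, a \textit{generalized $H$-action} on an associative algebra $A$ is a unital homomorphism $H\to\End_F(A)$ such that for each $h\in H$ there are $h_i',h_i'',h_i''',h_i''''\in H$ with
\begin{equation}\label{EqAction}
h(ab)=\sum_i\bigl((h_i'a)(h_i''b)+(h_i'''b)(h_i''''a)\bigr)\quad\text{for all }a,b\in A.
\end{equation}
Write $x^h$ for the result of applying $h$ to a variable $x$. Let $R_n$ be the space of $n$-linear maps $A^n\to A$ spanned by the monomials
$$x_{\sigma(1)}^{h_1}\cdots x_{\sigma(n)}^{h_n},\qquad \sigma\in S_n,\ h_i\in H.$$
This is the space of multilinear $H$-polynomials modulo the $H$-identities of $A$. Its dimension $c_n^H(A)$ is the $n$th \textit{$H$-codimension} of $A$.

\begin{theorem}\label{ThMain}
Let $A$ be a non-nilpotent associative PI-algebra over a field of characteristic $0$ with a generalized $H$-action. Suppose that the image of $H$ in $\End_F(A)$ is finite dimensional. Then there exist $C>0$, $t\in\frac12\mathbb Z$, and an algebraic number $d\geqslant1$ such that
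$$\lim_{n\to\infty}\frac{c_n^H(A)}{n^td^n}=C.$$
\end{theorem}

\begin{remark}
Each hypothesis on $A$ and $H$ is necessary. The dimension of the image of $H$ equals $c_1^H(A)$. If $A$ has no ordinary identity, then $c_n^H(A)\geqslant n!$. If $A$ is nilpotent, then $c_n^H(A)=0$ for large $n$.
\end{remark}

Theorem~\ref{ThMain} is proved in Sections~\ref{SecCochar}--\ref{SecAsympt}.

\subsection{$H$-module algebras}\label{SubHopf}

Let $H$ be a Hopf algebra. An algebra $A$ is an \textit{$H$-module algebra} if it is an $H$-module with $h(ab)=(h_{(1)}a)(h_{(2)}b)$. This is a special case of~\eqref{EqAction}. The two classical conjectures combine as follows.

\begin{conjecture}
If $A$ is not nilpotent, then $c_n^H(A)\sim Cn^td^n$ for some $C>0$, $t\in\frac12\mathbb Z$, and $d\in\mathbb N$.
\end{conjecture}

\begin{theorem}\label{ThHopf}
Let $H$ be any Hopf algebra over a field of characteristic $0$ and let $A$ be an $H$-module PI-algebra. If the image of $H$ in $\End_F(A)$ is finite dimensional, then the conjecture holds for $A$.
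\end{theorem}

\begin{corollary}
The conjecture holds for every finite dimensional module algebra over any Hopf algebra, and for every PI module algebra over a finite dimensional Hopf algebra.
\end{corollary}

\subsection{$G$-identities and graded identities}\label{SubGroups}

An action of a group $G$ by automorphisms and anti-automorphisms is a generalized $FG$-action, and the $G$-codimensions are $c_n^G(A)=c_n^{FG}(A)$.

\begin{theorem}\label{ThG}
Let a finite group $G$ act by automorphisms and anti-automorphisms on a non-nilpotent PI-algebra $A$ over a field of characteristic $0$. Then $c_n^G(A)\sim Cn^td^n$ for some $C>0$, $t\in\frac12\mathbb Z$, and $d\in\mathbb N$.
\end{theorem}

Theorems~\ref{ThHopf} and~\ref{ThG} are deduced in Section~\ref{SecInteger}.

Suppose now that $A$ is graded by a semigroup and has finitely many nonzero components. The projections onto the components span an algebra $H$ satisfying~\eqref{EqAction}, and $c_n^H(A)$ is the graded codimension $c_n^{\mathrm{gr}}(A)$. For a finite group $G$, this is the action of the Hopf algebra $(FG)^*$.

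\begin{corollary}
Let $A$ be a non-nilpotent PI-algebra of characteristic $0$ with a semigroup grading of finite support. Then $c_n^{\mathrm{gr}}(A)\sim Cn^td^n$ with $C>0$, $2t\in\mathbb Z$, and $d$ algebraic. If the semigroup is a finite group, then $d\in\mathbb N$.
\end{corollary}

\section{$S_n$-cocharacters and free superalgebras}\label{SecCochar}

From now on $A$ is as in Theorem~\ref{ThMain}. Extending scalars and replacing $H$ by its image do not change the codimensions. We therefore assume that $F$ is algebraically closed and $\dim H<\infty$.

\subsection{Free superalgebras}

Let $M(\lambda)$ be the irreducible $S_n$-module of a partition $\lambda\vdash n$, let $D(\lambda)$ be its dimension, and let $m_\lambda$ be its multiplicity in $R_n$. Thus $c_n^H(A)=\sum_{\lambda\vdash n}m_\lambda D(\lambda)$.

By~\eqref{EqAction}, the spaces $R_n$ are closed under composition. For a vector superspace $V$ put
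$$R(V):=\bigoplus_{n\geqslant1}R_n\otimes_{FS_n}V^{\otimes n},$$
where permutations act with the usual signs, and write $f(\zeta)$ for $f\otimes\zeta$. This is the free superalgebra on $V$ for the operations in the spaces $R_n$. It is associative and is spanned by words in the elements $v^h$. If an element is linear in an even variable $x$, then any element can be substituted for $x$. We do not display the signs that arise from moving odd objects past each other.

The even part of $R(V)$ satisfies the ordinary identities of $A$, so $R(V)$ is a PI-algebra~\cite{BC}. If $\dim V<\infty$, then Shirshov's height theorem~\cite{ZaiGia} applies. It gives $L_0$ such that every word in $R(V)$ is a linear combination of words of the same length, each a product of boundedly many powers of words of length at most $L_0$.

We use the following facts from~\cite{BR87, Ser}. Put $S_\lambda(V):=\Hom_{S_n}(M(\lambda),V^{\otimes n})$. The nonzero $S_\lambda(V)$ are pairwise non-isomorphic simple $\gl(V)$-modules, and $R(V)\cong\bigoplus m_\lambda S_\lambda(V)$. If $V$ has dimension $k|l$, then $S_\lambda(V)\ne0$ exactly when $\lambda$ lies in the \textit{hook} $\mathcal H(k,l)$, the union of the first $k$ rows and the first $l$ columns. Moreover,
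\begin{equation}\label{EqBranch}
S_\lambda(V\oplus V')\cong\bigoplus_{\mu\subseteq\lambda}S_\mu(V)\otimes S_{\lambda/\mu}(V').
\end{equation}

\begin{lemma}[{\cite{BerHopf}}]\label{LemHook}
There is $N$ such that $m_\lambda=0$ unless $\lambda\subset\mathcal H(N,N)$. The sum $\sum_{\lambda\vdash n}m_\lambda$ is bounded by a polynomial in $n$.
\end{lemma}
\begin{proof}
The algebra $R(V)$ is a quotient of the free superalgebra on $H\otimes V$ for the ordinary identities of $A$. The first claim follows from the Amitsur--Regev hook theorem~\cite{ZaiGia} and~\eqref{EqBranch}. The second follows from Shirshov's theorem for $V$ of dimension $N|N$.
\end{proof}

\subsection{Tails and depth}

Fix $k,l\geqslant0$ with $k+l>0$. Let $U=U_0\oplus U_1$ be a superspace of dimension $k|l$ with a homogeneous basis $y_1,\ldots,y_{k+l}$, and put $\G:=\GL(U_0)\times\GL(U_1)$. For a partition $\lambda$ put $\lambda^0:=\lambda\cap\mathcal H(k,l)$. The remaining boxes form a partition, called the \textit{tail} of $\lambda$. Conditions on the $k$th row or the $l$th column are to be omitted when $k=0$ or $l=0$, respectively.

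Denote by $E(\gamma)$ the irreducible rational $\G$-module with highest weight $\gamma=(\alpha_1,\ldots,\alpha_k;\beta_1,\ldots,\beta_l)$. Its \textit{degree} $|\gamma|$ is the sum of the coordinates of $\gamma$. Its \textit{depth} is $\min(\alpha_k,\beta_l)$. For a rational $\G$-module $M$, let $M^{\geqslant a}$ be the sum of its irreducible submodules of depth at least $a$. We say that the elements of $M^{\geqslant a}$ have depth ${}\geqslant a$.

The Littlewood--Richardson rule gives the following properties. A tensor product of modules of depths ${}\geqslant a$ and ${}\geqslant b$ has depth ${}\geqslant a+b$. Polynomial modules have depth ${}\geqslant0$, and $U^*$ has depth ${}\geqslant-1$. If $Y$ is polynomial of degree at most $L$, then $(M\otimes Y)^{\geqslant a}\subseteq M^{\geqslant a-L}\otimes Y$. Finally, if $X$ is a trivial $\G$-module and $S_\lambda(U\oplus X)^{\geqslant a}\ne0$, then $\lambda_k\geqslant a$ and $\lambda_l'\geqslant a$, where $\lambda'$ is the conjugate partition.

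If $\lambda$ contains the $k\times l$ rectangle, the factorization formula of~\cite{BR87} says that
\begin{equation}\label{EqFactor}
S_{\lambda^0}(U)\cong E(\gamma)\otimes Y_0,\qquad \gamma=(\lambda_1-l,\ldots,\lambda_k-l;\ \lambda_1'-k,\ldots,\lambda_l'-k).
\end{equation}
Here $Y_0$ is a polynomial $\G$-module of degree $kl$ that does not depend on $\lambda$.

\subsection{Reduced polynomials}

Let $s\geqslant0$ and let $X$ be the span of even variables $z_1,\ldots,z_s$. An element or a tensor, possibly involving further variables, is called \textit{reduced} if it is multilinear in $z_1,\ldots,z_s$ and vanishes under each substitution $z_i\mapsto u$ with $u\in U$. Let $N_s$ be the space of reduced elements of $R(U\oplus X)$, graded by the degree in $U$.

Suppose $g=g(x)$ is reduced and linear in one further even variable $x$. Then $g(w)\in N_s$ for all $w\in R(U)$. Taking $x$ as $z_{s+1}$, we have $g\in N_{s+1}$ exactly when $g(U)=0$.

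\begin{lemma}\label{LemTop}
We have $N_s\cong\bigoplus m_\lambda D(\nu)\,S_{\lambda^0}(U)$, where $\lambda$ runs over the partitions whose tail $\nu$ has $s$ boxes.
\end{lemma}
\begin{proof}
Let $\lambda$ have tail $\nu$, and grade $S_\lambda(U\oplus X)$ by the degree in $X$. By~\eqref{EqBranch}, there are no components of degree less than $|\nu|$, and the component of degree $|\nu|$ is $S_{\lambda^0}(U)\otimes S_\nu(X)$. The latter is nonzero if $|\nu|\leqslant s$.

Suppose a nonzero vector of degree $s$ is killed by $\Hom(X,U)\subset\gl(U\oplus X)$. By simplicity and the Poincar\'e--Birkhoff--Witt theorem, the whole module then lies in degrees ${}\geqslant s$. Hence $|\nu|=s$. Conversely, if $|\nu|=s$, then all vectors of degree $s$ are killed by $\Hom(X,U)$. The multilinear part of $S_\nu(X)$ has dimension $D(\nu)$.
\end{proof}

\begin{lemma}\label{LemSpan}
Let $Y=eU^{\otimes m}\ne0$, where $e\in FS_m$ is an idempotent. For each $s$ there exist $a$ and a finite dimensional space $Z$ of reduced tensors such that $N_s^{\geqslant a}$ lies in the span of the elements
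\begin{equation}\label{EqSpan}
f(\zeta\otimes q\otimes u_1\otimes\cdots\otimes u_j),\qquad \zeta\in Z,\ q\in Y,\ u_i\in U,\ j\geqslant0,
\end{equation}
where $f$ is a multilinear monomial.
\end{lemma}
\begin{proof}
Put $V:=U\oplus X$ and let $\kappa$ be the $(k+1)\times(l+1)$ rectangle. Realize $\widetilde Y:=S_\kappa(V)^{\otimes s}\otimes eV^{\otimes m}$ as a direct summand of a tensor power of $V$. Its component of lowest degree in $X$ is $(S_{\kappa^0}(U)\otimes X)^{\otimes s}\otimes Y$. Let $Z$ be the part of $(S_{\kappa^0}(U)\otimes X)^{\otimes s}$ that is multilinear in the $z_i$. It consists of reduced tensors because $S_\kappa(U)=0$.

The lowest component involves $S_\nu(X)$ for every $\nu\vdash s$. Hence $\widetilde Y$ has a constituent $S_{\lambda(\nu)}(V)$ such that $\lambda(\nu)$ has tail $\nu$. If $\lambda$ has tail $\nu$ and $\lambda_k,\lambda_l'$ are large, then $\lambda\supseteq\lambda(\nu)$. In this case $S_\lambda(V)$ is a constituent of some $\widetilde Y\otimes V^{\otimes j}$.

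Every $\gl(V)$-homomorphism $V^{\otimes n}\to R(V)$ is the evaluation of an element of $R_n$. Passing to the parts multilinear in the $z_i$ and using Lemma~\ref{LemTop} proves the claim.
\end{proof}

\begin{lemma}\label{LemLift}
For each $s$ there exists $a$ with the following property. Let $r\in\{1,2\}$ and $b\geqslant a$. Every linear map $U^{\otimes r}\to N_s^{\geqslant b}$ is obtained by substituting elements of $U$ into a reduced element that is multilinear in $r$ further variables and has depth ${}\geqslant b-r$.
\end{lemma}
\begin{proof}
Take $\mu\subset\mathcal H(k,l)$ with $\mu_k>l$ and $\mu_l'>k$. Realize $Y_1:=S_\mu(U)$ as the image of an idempotent acting on a tensor power of $U$. Substitution maps the part of $S_\mu(U\oplus Fx)$ linear in $x$ to $\Hom(U,Y_1)$. This map is injective by the argument of Lemma~\ref{LemTop}.

Its source is $\bigoplus S_{\mu^-}(U)$, where $\mu^-$ is obtained from $\mu$ by removing one box. By~\eqref{EqFactor} and Pieri's rule for $E(\gamma)\otimes U^*$, the source has dimension $(k+l)\dim Y_1$. So the map is bijective. Thus for $q\in Y_1$ and $u^*\in U^*$ there is a tensor $\hat q(x)$ with $\hat q(u)=u^*(u)q$ for all $u\in U$.

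Apply Lemma~\ref{LemSpan} to $Y=Y_1\otimes Y_1$, and in~\eqref{EqSpan} replace one or both factors from $Y_1$ by such tensors. This gives the required reduced element. The evaluation map is $\G$-equivariant, so we may discard the components of depth less than $b-r$.
\end{proof}

\section{Trace operators}\label{SecTrace}

We keep $k,l$ fixed. Choose a Shirshov constant $L_0\geqslant k+l+1$ for $R(U)$ and put $L:=2L_0+1$. Let $R(U)_{\leqslant L}$ be the span of the words of length at most $L$. Define
$$I_s:=\bigl\langle g(z_1,\ldots,z_s,w)\mid g\in N_{s+1},\ w\in R(U)_{\leqslant L}\bigr\rangle_F,\qquad Q_s:=N_s/I_s.$$
The subspace $I_s$ will contribute only to terms of lower order. In this section $s$ is fixed and $Q:=Q_s$. We denote elements of $N_s$ and their classes in $Q$ by the same symbols.

\subsection{Coordinate operators}

The operators $\xi_j(w)$ below behave like the coordinates of $w$ in the basis $y_1,\ldots,y_{k+l}$.

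\begin{lemma}\label{LemCoord}
There exist $a_0$ and a $\G$-equivariant map
$$U^*\otimes R(U)_{\leqslant L}\otimes Q^{\geqslant a_0}\to Q,\qquad y_j^*\otimes w\otimes f\mapsto\xi_j(w)f,$$
such that every reduced $g(x)$ of depth ${}\geqslant a_0$ that is linear in $x$ satisfies
\begin{equation}\label{EqCoord}
g(w)=\sum_j\xi_j(w)\,g(y_j)\quad\text{in }Q.
\end{equation}
The operators $\xi_j(w)$ lower the depth by at most $1$ and supercommute on $Q^{\geqslant a_0+2}$.
\end{lemma}
\begin{proof}
Let $a$ satisfy Lemma~\ref{LemLift} for both $s$ and $s+1$, and put $a_0:=a+L$. Given $f\in N_s^{\geqslant a_0}$, choose a reduced $g_j(x)$ with $g_j(y_i)=\delta_{ij}f$ and set $\xi_j(w)f:=g_j(w)$. Two choices of $g_j$ differ by an element of $N_{s+1}$, so the result is well defined in $Q$.

Suppose that $f\in I_s$. By the properties of depth, $f=\sum_rf_r(z_1,\ldots,z_s,w_r)$ with $f_r\in N_{s+1}^{\geqslant a}$ and $w_r\in R(U)_{\leqslant L}$. Choose $g_{rj}(x)$ for $f_r$ in the same way, reduced in all of $z_1,\ldots,z_{s+1}$. We may take $g_j$ to be $\sum_rg_{rj}$ with $w_r$ substituted for $z_{s+1}$ in the $r$th term. Since $g_{rj}(w)\in N_{s+1}$, we get $g_j(w)\in I_s$. So the operators are defined on $Q^{\geqslant a_0}$. The construction does not depend on any choices, so it is equivariant. This gives the statement about depth.

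To prove~\eqref{EqCoord}, choose $g_j$ as above for $f=g(y_j)$. Then $g-\sum_jg_j\in N_{s+1}$.

Finally, let $f\in N_s^{\geqslant a_0+2}$ and fix $i,j$. By Lemma~\ref{LemLift} there is a reduced $g(x,x')$ of depth ${}\geqslant a_0$ with $g(y_{i'},y_{j'})=\delta_{ii'}\delta_{jj'}f$. Expand $g(w,w')$ by~\eqref{EqCoord} in both variables. One order of expansion gives $\xi_i(w)\xi_j(w')f$, and the other gives $\xi_j(w')\xi_i(w)f$, with the signs prescribed by the sign rule.
\end{proof}

Let $\cS$ be the free supercommutative algebra on $U^*\otimes R(U)_{\leqslant L}$, with generators $\xi_j(w)$. By Lemma~\ref{LemCoord}, every element of $\cS$ acts on $Q^{\geqslant a}$ for all sufficiently large $a$. Consider the equivariant map
$$\pi\colon R(U)_{\leqslant L}\to\cS\otimes U,\qquad\pi(w):=\sum_j\xi_j(w)\otimes y_j.$$

Let $w\in R(U)$ be even and homogeneous of degree at most $2L_0$. Denote by $M_w$ the $\cS$-linear endomorphism of $\cS\otimes U$ given by $u\mapsto\pi(wu)$. Its two diagonal blocks have even entries, and its other $2kl$ entries are odd. Let $M_w^0$ be its block diagonal part, and write
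$$\det(\tau-M_w^0)=\tau^{k+l}+\theta_1(w)\tau^{k+l-1}+\cdots+\theta_{k+l}(w).$$
Let $\Theta\subset\cS$ be the span of all $\theta_i(w)$, and let $\cT$ be the symmetric algebra of $\Theta$.

We have $g\theta_i(w)=\theta_i(gw)$ for $g\in\G$. Hence $\Theta$ is a finite dimensional polynomial $\G$-module, and $\theta_i(w)$ has degree $i\deg w>0$. In particular, the elements of $\Theta$ do not lower the depth. Therefore, for all large $a$, the space $Q^{\geqslant a}$ is a $\G$-equivariant module over the polynomial ring $\cT$.

\subsection{Finite generation}

\begin{lemma}\label{LemFinite}
For all large $a$, the $\cT$-module $Q^{\geqslant a}$ is finitely generated.
\end{lemma}
\begin{proof}
Let $w$ be an even word of length at most $2L_0$, and put $\chi(\tau):=\det(\tau-M_w^0)$. By the Cayley--Hamilton theorem, the entries of $\chi(M_w)$ lie in the ideal generated by the $2kl$ odd entries of $M_w$. Hence $\chi(M_w)^{2kl+1}=0$. Write
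$$\chi(\tau)^{2kl+1}=\sum_{i=0}^{r}\chi_i\tau^i,\qquad r=(k+l)(2kl+1).$$
Here $\chi_r=1$, and the other $\chi_i$ come from elements of $\cT$ of positive degree.

Choose $a_1$ so large that all products of at most $2r+2$ generators of $\cS$ act on $Q^{\geqslant a_1}$. Let $g(x)$ be reduced, linear in $x$, and of depth ${}\geqslant a_1$. Write $g(\sigma\otimes u):=\sigma g(u)$ for $\sigma\in\cS$ involving at most $r+1$ factors. Applying~\eqref{EqCoord} successively to $g(w^ix),g(w^{i-1}x),\ldots,g(x)$ gives $g(w^{i+1})=g(M_w^i\pi(w))$ for $i\leqslant r$. Therefore
\begin{equation}\label{EqIntegral}
g(w^{r+1})=-\sum_{i<r}\chi_i\,g(w^{i+1})\quad\text{in }Q.
\end{equation}

By~\eqref{EqFactor}, we can choose $Y$ in Lemma~\ref{LemSpan} to have depth ${}\geqslant a_1$. Let $Q'\subseteq Q^{\geqslant a_1}$ be the span of the elements~\eqref{EqSpan}. In such an element, the positions occupied by $\zeta$ and $q$ cut the monomial into boundedly many segments, each of which is empty or a word in $R(U)$.

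If the degree is large, then one segment is long. By Shirshov's theorem, that segment is a linear combination of words containing $w^{r+1}$, where $w$ is the square of a word of length at most $L_0$. Replace this power by $x$. The resulting element $g(x)$ is reduced because $\zeta$ is reduced, and it has depth ${}\geqslant a_1$ because $q$ does. So~\eqref{EqIntegral} expresses $g(w^{r+1})$ as a $\cT$-linear combination of elements of $Q'$ of smaller degree.

By induction, $Q'$ lies in a finitely generated $\cT$-submodule of $Q^{\geqslant a_1}$. Since $Q^{\geqslant a}\subseteq Q'$ for large $a$ and $\cT$ is Noetherian, the lemma follows.
\end{proof}

\subsection{Finite dimensional algebras attached to $Q$}

Let $\bar\cS$ be the quotient of $\cS$ by the ideal of elements that annihilate $Q^{\geqslant a}$ for all large $a$.

\begin{lemma}\label{LemAlgebra}
Let $\varphi\colon\bar\cS\to K$ be a homomorphism to a field, and let $\pi_\varphi\colon R(U)_{\leqslant L}\to B:=K\otimes U$ be the map induced by $\pi$. The formulas
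$$u\cdot u':=\pi_\varphi(uu'),\qquad hu:=\pi_\varphi(u^h)\qquad(u,u'\in U,\ h\in H)$$
make $B$ an associative superalgebra over $K$ on which $H$ acts by even operators. The element $\pi_\varphi(w)$ is the value of $w$ in $B$. The numbers $\varphi(\theta_i(w))$ are the coefficients of the characteristic polynomial of left multiplication by this value.
\end{lemma}
\begin{proof}
Let $f\in N_s$ have large depth. Choose a reduced $g(x)$ of large depth with $g(y_i)=\delta_{ij}f$, so that $\xi_j(w)f=g(w)$. In particular, $\xi_j(y_i)=\delta_{ij}$ in $\bar\cS$. Applying~\eqref{EqCoord} to $g(xw')$, $g(y_ax)$, and $g(x^h)$ gives the relations
$$\xi_j(ww')=\sum_{a,b}\xi_a(w)\xi_b(w')\xi_j(y_ay_b),\qquad \xi_j(w^h)=\sum_a\xi_a(w)\xi_j(y_a^h)$$
in $\bar\cS$, whenever the degrees involved are at most $L$.

Thus $\pi_\varphi$ respects products and the operators from $H$ within that range. Since $L\geqslant3$, associativity, the module axioms, and~\eqref{EqAction} with the sign rule pass from $R(U)$ to $B$. The homomorphism $\varphi$ kills odd elements. So all the operations are even, and $\varphi$ sends $M_w^0$ to left multiplication by $\pi_\varphi(w)$.
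\end{proof}

\begin{lemma}\label{LemDegreeOne}
Let $a$ be large and let $\theta\in\cT$ have depth ${}\geqslant1$. At every point of the support of $Q^{\geqslant a}$ where $\theta$ is nonzero, some element of $\Theta$ of degree $1$ is nonzero.
\end{lemma}
\begin{proof}
Let $\mathfrak a\subset\cT$ be the ideal generated by the elements $\theta_1(u)$, $u\in U_0$, which have degree $1$. Suppose that $\varphi$ in Lemma~\ref{LemAlgebra} kills these elements. Then left multiplication by every even element of $B$ has trace $0$. The same holds for all powers of such an element, so all these operators are nilpotent. Hence $\varphi(\Theta)=0$.

It follows that some power $\theta^e$ lies in $\mathfrak a\bar\cS$. Now $\theta^jQ^{\geqslant a}\subseteq Q^{\geqslant a+j}$, and a fixed element of $\cS$ lowers the depth by a bounded amount. So $\theta^{e+j}Q^{\geqslant a}\subseteq\mathfrak aQ^{\geqslant a}$ for large $j$. Thus $\theta$ vanishes on the support of $Q^{\geqslant a}/\mathfrak aQ^{\geqslant a}$. By Nakayama's lemma, this is the intersection of the support of $Q^{\geqslant a}$ with the zero set of $\mathfrak a$.
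\end{proof}

\section{Limit shapes}\label{SecShapes}

Let $N$ be as in Lemma~\ref{LemHook}. The \textit{shape} of $\lambda\vdash n$ is the vector
$$\tfrac1n(\lambda_1,\ldots,\lambda_N;\ \lambda_1',\ldots,\lambda_N').$$
We say that a sequence of partitions \textit{approaches} a point $p$ if their multiplicities $m_\lambda$ are nonzero, their sizes tend to infinity, and their shapes tend to $p$. Let $\Omega$ be the set of all points that can be approached. It is compact, and it is nonempty because $A$ is not nilpotent. The coordinates of each of its points sum to $1$. Put
$$\Phi(p):=\prod_ip_i^{-p_i},\qquad d:=\max_{p\in\Omega}\Phi(p),\qquad\Omega_0:=\{p\in\Omega\mid\Phi(p)=d\}.$$
By the hook formula and Stirling's formula, $\sqrt[n]{D(\lambda)}\to\Phi(p)$ along any sequence approaching $p$. By Lemma~\ref{LemHook}, the partitions with shape outside a fixed neighbourhood of $\Omega_0$ therefore contribute $O(d_1^n)$ to $c_n^H(A)$, for some $d_1<d$.

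We regard a weight $(\alpha;\beta)$ of $\G$ as a vector of the same kind by appending zeros to $\alpha$ and to $\beta$.

\begin{lemma}\label{LemFamilies}
Let $M$ be a finitely generated $\G$-equivariant $\cT$-module. The highest weights of $M$, counted with multiplicity, form a union of finitely many families
\begin{equation}\label{EqFamily}
\gamma_0+a_1\gamma_1+\cdots+a_r\gamma_r,\qquad(a_1,\ldots,a_r)\in\mathbb Z_+^r,
\end{equation}
where $\gamma_1,\ldots,\gamma_r$ are highest weights of positive degree occurring in $\cT/\Ann M$.
\end{lemma}
\begin{proof}
The invariants of a maximal unipotent subgroup of $\G$ in $\cT/\Ann M$ form a finitely generated algebra. Its invariants in $M$ form a finitely generated module over that algebra~\cite{Gro}. Present this module, by weight vectors, over a polynomial ring and pass to the initial submodule of the relations. The standard monomials split into finitely many sets, each consisting of one monomial times all monomials in a subset of the variables.
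\end{proof}

The \textit{polytope} of the family~\eqref{EqFamily} is the convex hull of the points $\gamma_j/|\gamma_j|$, $j\geqslant1$. For each $(k,l)$ and $s$, fix a large $a$ and a decomposition of $Q_s^{\geqslant a}$ into families. By Lemma~\ref{LemTop} and~\eqref{EqFactor}, the polytopes of these families lie in $\Omega$. The same holds for any subquotient of $Q_s^{\geqslant a}$.

\begin{lemma}\label{LemMaxima}
The set $\Omega_0$ is finite, and $d$ is algebraic. Let $p\in\Omega_0$ have exactly $k$ nonzero row coordinates and $l$ nonzero column coordinates. Then there is $s_0$ such that every sufficiently large partition with $m_\lambda\ne0$ and with shape close to $p$ has a tail of at most $s_0$ boxes with respect to $\mathcal H(k,l)$. Moreover, $p$ lies in the polytope of a family of $Q_s$ for some $s\leqslant s_0$.
\end{lemma}
\begin{proof}
We start with an observation valid for any $q\in\Omega$ and any hook $\mathcal H(k',l')$. Call a sequence approaching $q$ \textit{deep} if $\lambda_{k'}\to\infty$ and $\lambda'_{l'}\to\infty$. Suppose deep sequences exist and their tails eventually have at most $s_0$ boxes. We claim that $q$ lies in the polytope of a family of some $Q_s$, $s\leqslant s_0$, constructed for $(k',l')$, and that the weights in this family have unbounded depth.

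Let $s$ be the largest tail size that is constant along some deep sequence. By Lemma~\ref{LemTop}, the module $N_s$ has a sequence of highest weights $\gamma$ with depth tending to infinity and $\gamma/|\gamma|\to q$. Every highest weight of $I_s$ is within a bounded distance of a highest weight of $N_{s+1}$. By the maximality of $s$, only finitely many of the $\gamma$ occur in $I_s$. So infinitely many of them belong to one family of $Q_s$. This proves the claim.

Now take $q=p$. Among the pairs $(k',l')$ with $k'\geqslant k$ and $l'\geqslant l$ that admit a deep sequence, choose a maximal one. The tails of its deep sequences are eventually bounded by a common constant. Otherwise a diagonal sequence would have $\lambda_{k'+1}$ or $\lambda'_{l'+1}$ unbounded, contrary to maximality.

By the claim, $p$ lies in a polytope contained in $\Omega$. Since the depth in the family is unbounded, this polytope contains a point with all $k'+l'$ coordinates positive. If $(k',l')\ne(k,l)$, then moving from $p$ towards that point increases $\Phi$, because $-x\log x$ has infinite derivative at $0$. This is impossible, so $(k',l')=(k,l)$. Every sequence approaching $p$ is deep for $(k,l)$, and the assertions about $p$ follow.

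The claim now applies to every $q\in\Omega$ near $p$. So near $p$ the set $\Omega$ is covered by finitely many polytopes contained in $\Omega$. As $\log\Phi$ is strictly concave, each of them contains at most one point of $\Omega_0$. Thus the compact set $\Omega_0$ is discrete, hence finite.

Finally, $p$ maximizes $\Phi$ on a rational polytope in $\mathbb R^{k+l}$. Let $\Pi$ be the affine span of the smallest face containing $p$. Then $p$ is the only point of $\Pi$ with positive coordinates such that $\prod p_i^{v_i}=1$ for all integer vectors $v$ parallel to $\Pi$. This is a semialgebraic condition over $\mathbb Q$, so $p$ has algebraic coordinates. For a rational point $q\in\Pi$ we have $d=\prod p_i^{-q_i}$, so $d$ is algebraic too.
\end{proof}

\section{Exact asymptotics}\label{SecAsympt}

Fix $p\in\Omega_0$ and the numbers $k,l,s_0$ from Lemma~\ref{LemMaxima}. We regard $p$ as a vector in $\mathbb R^{k+l}$ with positive coordinates.

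Put $\rho:=(k-1,\ldots,0;\ l-1,\ldots,0)$. Let $\Delta(x)$ be the product of the differences $x_i-x_j$ over the pairs $i<j$ lying both among the first $k$ or both among the last $l$ indices. For a highest weight $\gamma=(\alpha;\beta)$ of degree $n$, define
\begin{equation}\label{EqW}
W(\gamma):=\frac1{d^n}\binom n{|\alpha|}D(\alpha)D(\beta)=\frac{n!\,\Delta(\gamma+\rho)}{d^n\prod_i(\gamma_i+\rho_i)!}.
\end{equation}
Choose $\varepsilon>0$ so small that the $2\varepsilon$-neighbourhood of $p$ contains no other point of $\Omega_0$ and the bound on tails holds there. For a subquotient $M$ of some $N_s$, put
$$\|M\|_n:=\sum_{|\gamma|=n,\ \|\gamma/n-p\|<\varepsilon}[M:E(\gamma)]\,W(\gamma).$$

Call a sequence \textit{negligible} if it is $O(n^{-j})$ for every $j$. The terms of $\|M\|_n$ with $\gamma/n$ outside any fixed neighbourhood of $p$ have an exponentially small sum. Hence we may sum asymptotic formulas that hold uniformly as $\gamma/n\to p$, at the cost of a negligible error.

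\begin{lemma}\label{LemTensor}
Let $Y$ be a polynomial $\G$-module of degree $j$ with character $\ch Y$. As $n=|\gamma|\to\infty$ and $\gamma/n\to p$,
$$\sum_{\gamma'}[E(\gamma)\otimes Y:E(\gamma')]\,W(\gamma')\sim d^{-j}\,\ch Y(p_1^{-1},\ldots,p_{k+l}^{-1})\,W(\gamma).$$
\end{lemma}
\begin{proof}
The last expression in~\eqref{EqW} is antisymmetric in $x=\gamma+\rho$ under $S_k\times S_l$. By Weyl's character formula, the left-hand side equals $\sum_\eta W(\gamma+\eta)$, where $\eta$ runs over the weights of $Y$ with multiplicity. Its ratio to $W(\gamma)$ is
$$\frac{(n+1)\cdots(n+j)}{d^j\,\Delta(x)}\sum_\eta\frac{\Delta(x+\eta)}{\prod_i(x_i+1)\cdots(x_i+\eta_i)}.$$
After multiplication by $\prod_i(x_i+1)\cdots(x_i+j)$, the sum becomes an antisymmetric polynomial in $x$. So it is divisible by $\Delta(x)$. The quotient is a polynomial with leading form $\sum_\eta\prod_ix_i^{j-\eta_i}$. Since $x/n\to p$, the lemma follows.
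\end{proof}

Define the linear function $\psi(\gamma):=\sum_i\gamma_i\log(dp_i)$, so that $\psi(p)=0$. Suppose a segment from $p$ to a point $q\in\mathbb R^{k+l}$ lies in $\Omega$. The derivative of $\log\Phi$ at $p$ along this segment equals $-\psi(q)$. Since $\Phi$ is maximal at $p$, we obtain
\begin{equation}\label{EqPsi}
\psi(q)\geqslant0.
\end{equation}

\begin{lemma}\label{LemSum}
Let~\eqref{EqFamily} be a family of a subquotient of $Q_s^{\geqslant a}$, and let $\Sigma(n)$ be its contribution to $\|\cdot\|_n$. If its polytope does not contain $p$, then $\Sigma(n)$ is negligible. Otherwise there are $t\in\frac12\mathbb Z$ and $g\in\mathbb N$ such that $n^{-t}\Sigma(n)$ converges along each residue class modulo $g$, and at least one of the limits is positive.
\end{lemma}
\begin{proof}
The first assertion is clear, so assume that the polytope contains $p$. Put $\delta:=\gamma-np$ and $e:=|\rho|+(k+l-1)/2$. For $\|\delta\|=O(\sqrt n)$, Stirling's formula gives
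\begin{equation}\label{EqStirling}
W(\gamma)\sim c_0\,n^{-e}\,\Delta(\gamma+\rho)\exp\Bigl(-\psi(\gamma)-\sum_i\frac{\delta_i^2}{2np_i}\Bigr),\qquad c_0>0.
\end{equation}
Throughout the range $\|\delta\|<\varepsilon n$, the same expression is an upper bound after $c_0$ is increased and the quadratic form is multiplied by a small positive constant.

Write $\Gamma a:=\sum_{j\geqslant1}a_j\gamma_j$. By~\eqref{EqPsi}, $\psi(\gamma_j)\geqslant0$ for $j\geqslant1$. Put $J:=\{j\geqslant1\mid\psi(\gamma_j)=0\}$. The polytope $P:=\{b\in\mathbb R_+^r\mid\Gamma b=p\}$ is nonempty and lies in $\mathbb R^J$. Let $I\subseteq J$ be the set of coordinates that do not vanish identically on $P$. The direction space of $P$ is $\cE_0:=\{v\in\mathbb R^I\mid\Gamma v=0\}$. Choose a complement $\cE$ to $\cE_0$ in the space of $v\in\mathbb R^J$ for which $\Gamma v$ has degree $0$. Put
$$\cE^+:=\{v\in\cE\mid v_j\geqslant0\text{ for }j\in J\setminus I\}.$$

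This cone has nonempty interior in $\cE$. Furthermore, $\Gamma v\ne0$ for every nonzero $v\in\cE^+$. Indeed, if $\Gamma v=0$, then adding a small multiple of $v$ to a relatively interior point of $P$ gives a point of $P$, which forces $v\in\cE_0$. Hence $\|\Gamma v\|\geqslant c\|v\|$ on $\cE^+$ for some $c>0$.

Let $a'$ be the part of $a$ outside $J$. Because of the factor $e^{-\psi(\gamma)}$, the terms with $\|a'\|>\sqrt n$ are negligible. For the other terms put $n':=n-|\gamma_0+\Gamma a'|$ and write, uniquely,
$$a=a'+n'b+\sqrt n\,v,\qquad b\in P+\cE_0,\quad v\in\cE.$$
Then $v\in\cE^+$, the vector $b$ stays bounded, and $\delta=\sqrt n\,\Gamma v+O(1+\|a'\|)$.

Let $g$ be the greatest common divisor of the degrees $|\gamma_j|$, $j\in J$. Fix $a'$. If $g$ does not divide $n'$, there are no terms. Otherwise the pairs $(b,v)$ run through a translate of a lattice whose mesh tends to $0$ and whose covolume is asymptotic to a constant times $n^{-\dim\cE_0-\dim\cE/2}$. In the limit, the conditions $a\geqslant0$ become $(b,v)\in P\times\cE^+$.

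Each factor of $\Delta(\gamma+\rho)$ is a positive constant plus a linear form in $a$ with nonnegative coefficients. There are three cases.
\begin{enumerate}
\item The two corresponding coordinates of $p$ differ. Then the factor is asymptotic to a positive multiple of $n$.
\item They are equal, and the form is nonzero on $\mathbb R^J$. Then it vanishes on $P$ and involves no $a_j$ with $j\in I$. The factor equals $\sqrt n$ times a linear form in $v$ that is positive inside $\cE^+$, plus $O(1+\|a'\|)$.
\item The form vanishes on $\mathbb R^J$. Then the factor is a positive affine function of $a'$ alone.
\end{enumerate}
Let $h_1$ and $h_2$ count the factors of the first two kinds, and put
$$t:=\dim\cE_0+\tfrac12\dim\cE+h_1+\tfrac12h_2-e\in\tfrac12\mathbb Z.$$

By~\eqref{EqStirling}, $n^{-t}\Sigma(n)$ is a sum over $a'$ of Riemann sums in $(b,v)$. The summands are dominated by a polynomial in $\|a'\|$ and $\|v\|$ times $\exp(-c_1\|a'\|-c_1\|v\|^2)$, with $c_1>0$. Along each residue class modulo $g$, dominated convergence gives a sum of positive integrals over $P\times\cE^+$, one for each $a'$ such that $g$ divides $n'$. This sum is nonempty for at least one residue class.
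\end{proof}

Next we remove the dependence on the residue class. We use the local structure theorem of M.~Brion, D.~Luna, and Th.~Vust~\cite{BLV} (see also~\cite[Section~4.2]{Tim}) in the following form. Let $\mathbf X$ be an irreducible affine $\G$-variety and let $\theta\in F[\mathbf X]$ be a highest weight vector. Let $\mathbf P=\mathbf L\ltimes\mathbf P_u$ be the standard parabolic subgroup stabilizing the line $F\theta$. Then the open set $\mathbf X_\theta$ where $\theta\ne0$ contains a closed $\mathbf L$-stable subvariety $\mathbf Z$ such that the action map $\mathbf P_u\times\mathbf Z\to\mathbf X_\theta$ is an isomorphism.

\begin{lemma}\label{LemNoPeriod}
Either $\|Q_s\|_n$ is negligible, or $\|Q_s\|_n\sim C_sn^{t_s}$ with $C_s>0$ and $2t_s\in\mathbb Z$.
\end{lemma}
\begin{proof}
For large $n$, only $Q_s^{\geqslant a}$ contributes to $\|Q_s\|_n$. Since $\G$ is connected, the associated primes of a finitely generated equivariant module are $\G$-stable. Hence $Q_s^{\geqslant a}$ has a finite equivariant filtration whose factors are torsion-free modules over rings $\cT/\mathfrak p$, with $\mathfrak p$ a $\G$-stable prime. It suffices to treat one factor $M$ for which $\|M\|_n$ is not negligible. Write $\cT/\mathfrak p=F[\mathbf X]$.

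By Lemma~\ref{LemSum}, there is $t\in\frac12\mathbb Z$ such that $n^{-t}\|M\|_n$ differs by $o(1)$ from a nonzero periodic sequence $C(n)\geqslant0$. We must show that $C(n)$ is constant.

Multiplication by a highest weight vector of $F[\mathbf X]$ of weight $\eta$ is injective on $M$. Therefore
\begin{equation}\label{EqMonotone}
[M:E(\gamma+\eta)]\geqslant[M:E(\gamma)].
\end{equation}
It follows that the convex hull of the normalized highest weights of $F[\mathbf X]$ lies in $\Omega$. By Lemmas~\ref{LemFamilies} and~\ref{LemSum}, this hull contains $p$. So~\eqref{EqPsi} shows that $\psi\geqslant0$ on all highest weights of $F[\mathbf X]$.

Suppose that $\psi(\eta)=0$. Since $\Delta(\gamma+\eta+\rho)\geqslant\Delta(\gamma+\rho)$, formula~\eqref{EqW} gives $W(\gamma+\eta)\geqslant(1-o(1))W(\gamma)$ as $\gamma/n\to p$. By~\eqref{EqMonotone}, $C(n+|\eta|)\geqslant C(n)$ for all $n$. Periodicity forces equality. It therefore remains to find two highest weights of $F[\mathbf X]$ that are killed by $\psi$ and have coprime degrees.

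Write $p$ as a combination of highest weights of $F[\mathbf X]$ with positive coefficients. Let $\theta$ be the product of corresponding highest weight vectors, and let $\eta$ be its weight. Then $\psi(\eta)=0$, and $\theta$ has depth ${}\geqslant1$. Within each of the two blocks, $\eta_i=\eta_j$ exactly when $p_i=p_j$. Apply the local structure theorem to $\theta$. The function $\psi$ vanishes on the roots of $\mathbf L$, so it is constant on the weights of each irreducible $\mathbf L$-module.

Restriction identifies $F[\mathbf Z]$ with $F[\mathbf X_\theta]^{\mathbf P_u}$. The $\mathbf L$-highest weight vectors of this ring have the form $\theta'/\theta^j$, where $\theta'$ is a highest weight vector of $F[\mathbf X]$. Hence $\psi$ defines a grading of $F[\mathbf Z]$ by nonnegative real numbers. Choose a point $z\in\mathbf Z$ at which the ideal spanned by the positive components vanishes.

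We have $\theta(z)\ne0$. By Lemma~\ref{LemDegreeOne}, some weight vector of degree $1$ is nonzero at $z$. Its restriction to $\mathbf Z$ is then a nonzero element of degree $1$ on whose weight $\psi$ vanishes. The $\mathbf L$-module it generates contains a highest weight vector $\theta'/\theta^j$. The weight of $\theta'$ is killed by $\psi$ and has degree $j|\eta|+1$, which is coprime to $|\eta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Consider partitions $\lambda\vdash n$ with shape tending to $p$ and with a fixed tail $\nu\vdash s$. Let $\gamma$ be as in~\eqref{EqFactor}. In the hook formula for $D(\lambda)$, the $kl$ hooks of the rectangle are asymptotic to $n(p_i+p_{k+j})$. The hooks in the tail contribute $D(\nu)/s!$. The remaining hooks are those of $\alpha$ and $\beta$, except that boundedly many hooks of length proportional to $n$ are changed by bounded amounts. Thus
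$$D(\lambda)\sim\frac{n^sd^{\,n-kl-s}}{s!\prod_{i,j}(p_i+p_{k+j})}\,D(\nu)\,W(\gamma).$$

Combine this with Lemma~\ref{LemTop}, formula~\eqref{EqFactor}, and Lemma~\ref{LemTensor} for $Y=Y_0$. We find that the partitions with shape near $p$ contribute
\begin{equation}\label{EqTotal}
\sum_{s=0}^{s_0}(\kappa_s+o(1))\,n^s\|N_s\|_{n-s}
\end{equation}
to $d^{-n}c_n^H(A)$, up to a negligible term. Here the $\kappa_s$ are positive constants.

We have $\|N_s\|_n=\|Q_s\|_n+\|I_s\|_n$. The module $I_s$ is a quotient of $N_{s+1}\otimes R(U)_{\leqslant L}$. By Lemma~\ref{LemTensor}, up to a negligible term,
$$\|I_s\|_n=O\Bigl(\sum_{j=1}^L\|N_{s+1}\|_{n-j}\Bigr).$$
Moreover, $\|N_{s_0+1}\|_n$ is negligible. By Lemmas~\ref{LemMaxima} and~\ref{LemSum}, at least one $\|Q_s\|_n$ with $s\leqslant s_0$ is not negligible. Let $t(p)$ be the maximum of $s+t_s$ over such $s$.

Descending induction on $s$ gives $\|N_s\|_n=O(n^{t(p)-s})$ and $\|I_s\|_n=O(n^{t(p)-s-1})$. By Lemma~\ref{LemNoPeriod}, the sum~\eqref{EqTotal} is therefore asymptotic to $C(p)n^{t(p)}$, where $C(p)>0$ and $2t(p)\in\mathbb Z$. Summing over the finite set $\Omega_0$ completes the proof.
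\end{proof}

\section{Integrality of the exponent}\label{SecInteger}

We need two theorems on unital module algebras over an arbitrary Hopf algebra $\mathsf H$.
\begin{enumerate}
\item A finite dimensional $\mathsf H$-module algebra without nonzero nilpotent $\mathsf H$-invariant ideals is a direct product of $\mathsf H$-simple algebras~\cite{Sk11} (see also~\cite{SVO}).
\item Let $B$ be a finite dimensional $\mathsf H$-simple algebra. Let $M$ be a finite dimensional right $B$-module with an $\mathsf H$-action such that $h(mb)=(h_{(1)}m)(h_{(2)}b)$. Then a direct sum of finitely many copies of $M$ is a free $B$-module~\cite[Theorem~7.6]{Sk07}.
\end{enumerate}

\begin{lemma}\label{LemVolume}
Let $\mathsf H$ be a Hopf algebra over a field $K$. Let $B$ be an $\mathsf H$-module algebra with a basis $b_1,\ldots,b_m$ and without nonzero nilpotent invariant ideals. Put $O:=K[[\tau]]$. Suppose that the elements $\tau^{n_i}b_i$ lie in an $\mathsf H$-invariant $O$-subalgebra $\Lambda'$ of $B\otimes K((\tau))$ that is finitely generated as an $O$-module. Then $\sum n_i\geqslant0$.
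\end{lemma}
\begin{proof}
Apply the first theorem to $B$ with a unit adjoined. We obtain $B=\bigoplus B_j$, where each $B_j$ is $\mathsf H$-simple with an invariant unit $e_j$.

Put $\Lambda:=B\otimes O$ and $P:=\tau^e(\Lambda+\Lambda'\Lambda)$, with $e$ so large that $P\subseteq\Lambda$. Then $P$ is an invariant right ideal of finite codimension in $\Lambda$. The lattice
$$\Lambda'':=\{x\in B\otimes K((\tau))\mid xP\subseteq P\}=\End_\Lambda(P)$$
contains both $\Lambda'$ and $P$. Applying $\Hom_\Lambda(-,P)$ to $0\to P\to\Lambda\to\Lambda/P\to0$ embeds $\Lambda''/P$ in $\Ext^1_\Lambda(\Lambda/P,P)$.

The resolution $0\to e_j\Lambda\xrightarrow{\tau}e_j\Lambda\to B_j\to0$ shows that $\Ext^1_\Lambda(B_j,P)\cong Pe_j/\tau Pe_j$. This space has dimension $\dim B_j$. By the second theorem, $\dim\Ext^1_\Lambda(M,P)=\dim M$ for every finite dimensional equivariant $B_j$-module $M$. The module $\Lambda/P$ has a finite filtration with such factors. Hence
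$$\dim\Lambda''/P\leqslant\dim\Ext^1_\Lambda(\Lambda/P,P)\leqslant\dim\Lambda/P.$$
Thus the relative index of $\Lambda''$ with respect to $\Lambda$ is at most $0$. Its sublattice $\bigoplus O\tau^{n_i}b_i$ has relative index $-\sum n_i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThHopf} and~\ref{ThG}]
By Theorem~\ref{ThMain}, it remains to prove that $d\in\mathbb N$. Take $p\in\Omega_0$ and $k,l$ as in Lemma~\ref{LemMaxima}. We show that the point with $k+l$ coordinates equal to $1/(k+l)$ lies in $\Omega$. Since $\Phi(p)\leqslant k+l$, this gives $d=k+l$.

By Lemma~\ref{LemMaxima}, some $Q=Q_s$ has constituents of arbitrarily large depth. The ideals $\Ann_\cT Q^{\geqslant a}$ increase with $a$, so they stabilize. For large $a$, the ring $\bar\cT:=\cT/\Ann Q^{\geqslant a}$ is therefore a subring of $\bar\cS$.

The module $Q^{\geqslant a}$ has a finite filtration by finitely generated modules over the quotients of $\bar\cT$ by its minimal primes, and these primes are $\G$-stable. So for some minimal prime $\mathfrak p$, the ring $\bar\cT/\mathfrak p$ has constituents of arbitrarily large depth. Being minimal, $\mathfrak p$ is the kernel of the restriction of a homomorphism $\varphi\colon\bar\cS\to K$ to an algebraically closed field. Let $B$ be the superalgebra from Lemma~\ref{LemAlgebra}.

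Let $\mathfrak r$ be a nilpotent graded $H$-invariant ideal of $B$. We claim that $\mathfrak r=0$. Sending $\theta$ to the function $g\mapsto\varphi(g\theta)$ embeds $\bar\cT/\mathfrak p$ equivariantly in the ring of polynomial functions on $\Hom(U_0,B_0)\times\Hom(U_1,B_1)$. The characteristic polynomial of left multiplication by $b\in B$ depends only on $b$ modulo $\mathfrak r$. Hence these functions factor through $B/\mathfrak r$. By Cauchy's formula, their highest weights $(\alpha;\beta)$ have at most $\dim(B/\mathfrak r)_0$ nonzero $\alpha_i$ and at most $\dim(B/\mathfrak r)_1$ nonzero $\beta_j$. A constituent of positive depth exists, so $\mathfrak r=0$.

In Theorem~\ref{ThHopf}, it follows that Lemma~\ref{LemVolume} applies to $B$ with $\mathsf H=K\otimes H\otimes F\mathbb Z_2$, where $H$ is the original Hopf algebra and $\mathbb Z_2$ acts by parity. In Theorem~\ref{ThG}, the Jacobson radical of $B$ is graded and $G$-invariant. So $B$ is semisimple, and Lemma~\ref{LemVolume} applies with $\mathsf H=K$.

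Put $\G':=\{(g_0,g_1)\in\G\mid\det g_0\det g_1=1\}$. Suppose that all $\G'$-invariants of positive degree in $\cT$ vanish at $\varphi$. By the Hilbert--Mumford criterion, a one-parameter subgroup of $\G'(K)$ drives $\varphi|_\Theta$ to $0$. Thus $B$ has a homogeneous basis $b_i$, and there are integers $n_i$ with $\sum n_i=0$, such that the following holds. For every even word of length at most $2L_0$ in the elements $\tau^{n_i}hb_i$, all non-leading coefficients of the characteristic polynomial of left multiplication lie in $\tau K[\tau]$.

Put $e:=2L_0(k+l)$ and $b_i':=\tau^{en_i-1}b_i$. For even words of length at most $2L_0$ in the elements $hb_i'$, the corresponding coefficients lie in $K[\tau]$. So every word of length at most $L_0$ in the $hb_i'$ is integral over $K[[\tau]]$, since its square is.

The algebra $B$ satisfies the standard identity of degree $k+l+1\leqslant L_0$. By Shirshov's theorem, the $hb_i'$ generate a subalgebra that is a finitely generated $K[[\tau]]$-module. This subalgebra is graded and $H$-invariant. But $\sum(en_i-1)=-(k+l)<0$, which contradicts Lemma~\ref{LemVolume}.

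Hence some homogeneous $\G'$-invariant $\theta$ of positive degree does not vanish at $\varphi$. Its weight is $(c,\ldots,c)$ with $c>0$, and it is not nilpotent on $Q^{\geqslant a}$. Since this module is finitely generated, it contains a highest weight vector $f$ with $\theta^jf\ne0$ for all $j$. The normalized weights of these vectors tend to the required point of $\Omega$.
\end{proof}

\section{Examples and applications}\label{SecExamples}

Theorem~\ref{ThMain} implies that $c_{n+1}^H(A)/c_n^H(A)\to d$. It also turns known two-sided estimates into asymptotic equalities.

\begin{example}
Let $A$ satisfy the hypotheses of~\cite[Theorem~5]{Gor}, so that $A$ is finite dimensional and has an invariant Wedderburn--Malcev decomposition. That theorem gives $C_1n^{r_1}d(A)^n\leqslant c_n^H(A)\leqslant C_2n^{r_2}d(A)^n$, with an explicit integer $d(A)$. Hence $c_n^H(A)\sim Cn^td(A)^n$ for some $C>0$ and $t\in\frac12\mathbb Z$.
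\end{example}

\begin{example}
Let $H$ be a Hopf algebra of dimension $m$, and let $H^*$ act on it by $gx=g(x_{(2)})x_{(1)}$. Then $c_n^{H^*}(H)/m^n$ converges to a limit in $[1,m]$.
\end{example}
\begin{proof}
The counit sends the value of $x_1^{g_1}\cdots x_n^{g_n}$ to $g_1(x_1)\cdots g_n(x_n)$. Thus $c_n^{H^*}(H)\geqslant m^n$. The space of all $n$-linear maps from $H$ to itself has dimension $m^{n+1}$. Therefore $d=m$ and $t=0$ in Theorem~\ref{ThHopf}.
\end{proof}

For Sweedler's algebra, this sharpens~\cite[Subsection~7.4]{Gor} to $c_n^{H^*}(H)\sim C\cdot4^n$.

\begin{example}
The finite dimensional semigroup graded algebras constructed in~\cite{GJJ} include algebras whose graded exponent is not an integer. Their graded codimensions nevertheless satisfy $c_n^{\mathrm{gr}}(A)\sim Cn^td^n$ with $2t\in\mathbb Z$. They show that ``algebraic'' cannot be replaced by ``integer'' in Theorem~\ref{ThMain}.
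\end{example}

\begin{remark}
The proof expresses $t$ and $C$ through the modules $Q_s$, with $C$ a convergent sum of Gaussian integrals over polyhedral sets. It does not give a formula for $t$ in terms of the structure of $A$, such as the one in~\cite{AJK} for ordinary identities of finitely generated algebras.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJK} E.~Aljadeff, G.~Janssens, Y.~Karasik. The polynomial part of the codimension growth of affine PI algebras. \textit{Adv. Math.} \textbf{309} (2017), 487--511.

\bibitem{Belov} A.Ya.~Belov. On the rationality of Hilbert series of relatively free algebras. \textit{Russian Math. Surveys} \textbf{52} (1997), 394--395.

\bibitem{BerHopf} A.~Berele. Cocharacter sequences for algebras with Hopf algebra actions. \textit{J. Algebra} \textbf{185} (1996), 869--885.

\bibitem{Ber08} A.~Berele. Properties of hook Schur functions with applications to p.i.\ algebras. \textit{Adv. Appl. Math.} \textbf{41} (2008), 52--75.

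\bibitem{BR87} A.~Berele, A.~Regev. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. \textit{Adv. Math.} \textbf{64} (1987), 118--175.

\bibitem{BR08} A.~Berele, A.~Regev. Asymptotic behaviour of codimensions of p.i.\ algebras satisfying Capelli identities. \textit{Trans. Amer. Math. Soc.} \textbf{360} (2008), 5155--5172.

\bibitem{BC} J.~Bergen, M.~Cohen. Actions of commutative Hopf algebras. \textit{Bull. London Math. Soc.} \textbf{18} (1986), 159--164.

\bibitem{BLV} M.~Brion, D.~Luna, Th.~Vust. Espaces homog\`enes sph\'eriques. \textit{Invent. Math.} \textbf{84} (1986), 617--632.

\bibitem{ZaiGia} A.~Giambruno, M.V.~Zaicev. \textit{Polynomial identities and asymptotic methods.} Math. Surveys Monogr. 122, AMS, 2005.

\bibitem{GZ14} A.~Giambruno, M.V.~Zaicev. Growth of polynomial identities: is the sequence of codimensions eventually non-decreasing? \textit{Bull. London Math. Soc.} \textbf{46} (2014), 771--778.

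\bibitem{Gor} A.S.~Gordienko. Amitsur's conjecture for associative algebras with a generalized Hopf action. \textit{J. Pure Appl. Algebra} \textbf{217} (2013), 1395--1411; arXiv:1203.5384.

\bibitem{GorRad} A.S.~Gordienko. Asymptotics of $H$-identities for associative algebras with an $H$-invariant radical. \textit{J. Algebra} \textbf{393} (2013), 92--101.

\bibitem{GorOre} A.S.~Gordienko. Actions of Ore extensions and growth of polynomial $H$-identities. \textit{Comm. Algebra} \textbf{46} (2018); arXiv:1505.02893.

\bibitem{GorSimple} A.S.~Gordienko. On $H$-simple not necessarily associative algebras. \textit{J. Algebra Appl.} \textbf{18} (2019); arXiv:1508.03764.

\bibitem{GJJ} A.S.~Gordienko, G.~Janssens, E.~Jespers. Semigroup graded algebras and graded PI-exponent. \textit{Israel J. Math.} \textbf{220} (2017), 387--452.

\bibitem{Gro} F.D.~Grosshans. \textit{Algebraic homogeneous spaces and invariant theory.} Lecture Notes in Math. 1673, Springer, 1997.

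\bibitem{Kar} Y.~Karasik. Kemer's theory for $H$-module algebras with application to the PI exponent. \textit{J. Algebra} \textbf{457} (2016), 194--227.

\bibitem{KS} Y.~Karasik, Y.~Shpigelman. On the codimension sequence of $G$-simple algebras. \textit{J. Algebra} \textbf{457} (2016); arXiv:1312.4167.

\bibitem{Raz} Yu.P.~Razmyslov. \textit{Identities of algebras and their representations.} Transl. Math. Monogr. 138, AMS, 1994.

\bibitem{Ser} A.N.~Sergeev. The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$. \textit{Math. USSR Sb.} \textbf{51} (1985), 419--427.

\bibitem{Shp} Y.~Shpigelman. The asymptotic behavior of the codimension sequence of affine $G$-graded algebras. arXiv:1504.00373.

\bibitem{Sk07} S.~Skryabin. Projectivity and freeness over comodule algebras. \textit{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2597--2623.

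\bibitem{Sk11} S.~Skryabin. Structure of $H$-semiprime Artinian algebras. \textit{Algebr. Represent. Theory} \textbf{14} (2011), 803--822.

\bibitem{SVO} S.~Skryabin, F.~Van Oystaeyen. The Goldie theorem for $H$-module algebras. \textit{J. Algebra} \textbf{305} (2006), 292--320.

\bibitem{Tim} D.A.~Timashev. \textit{Homogeneous spaces and equivariant embeddings.} Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem{Zub} K.A.~Zubrilin. Algebras satisfying Capelli identities. \textit{Sb. Math.} \textbf{186} (1995), 359--370.

\end{thebibliography}

\end{document}
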